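\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\I{\mathbb{I}}
\def\a{\alpha}
\def\l{\lambda}

\title{Telescoping sums and Demazure operators on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Kiritchenko's character identity for divided difference operators on polytopes by a single telescoping sum.
The identity needs an integrality assumption that is implicit in the original proof.
We give a counterexample without this assumption and find the exact formula for every lattice parapolytope.
The same computation covers twisted cubes and yields the Weyl character for every reduced decomposition of the longest element.
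\end{abstract}

\maketitle

\section{Introduction}
Characters of reductive groups can often be written as exponential sums over integer points of polytopes.
Gelfand--Zetlin polytopes give such formulas for $GL_n$, and the twisted cubes of Grossberg and Karshon \cite{GK} give formulas with signs in all types.
Kiritchenko \cite{K} built both families from a point by means of geometric operators $D_i$.
Her main theorem \cite[Theorem 3.2]{K} is the identity
$$\chi(D_i(\I_P))=T_i\chi(P),$$
where $P$ is a lattice parapolytope, $\chi$ is the exponential sum, and $T_i$ is the Demazure operator.
Her formula for the Weyl character \cite[Theorem 3.6]{K} is obtained by iterating it.

The proof in \cite{K} reduces the identity to one parallelepiped.
It quotes \cite[Proposition 6.3]{KST} when the result is a true polytope, and leaves the virtual case to analogy.
The simplest proof that we know is due to Liu, M\'esz\'aros and St.~Dizier \cite[Section 2.3]{LMS}, who treat true polytopes in type $A$.
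They also pass to one parallelepiped.
By reversing the order of summation, they show that its character and the reflected character differ by a monomial factor.
They then factor this character out of the divided difference and expand the remaining quotient as a geometric progression.

In this paper, we work with the whole of $D_i(\I_P)$ and regard it as a collection of segments standing on $P$.
After multiplication by $1-e^{\a_i}$, only the ends of the segments contribute to the character.
The weights of the far ends are the reflected weights of $P$, listed in a different order, and the identity follows.
Two ingredients are not new: the central symmetry of a parallelepiped is used in \cite{LMS}, and the signed geometric progression appears in \cite[Remark 2.5]{K}.
The argument of \cite{LMS} is already short, so the saving lies in the steps that disappear.
We need no reduction to one parallelepiped, no functional equation or factorization for its character, and no separate virtual case.
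Of the central symmetry we use only that it is a permutation.
Any other permutation within fibers works equally well, and the identity permutation produces twisted cubes.

The statement of the theorem requires some care.
The proofs in \cite{K,LMS} concern parallelepipeds with integer vertices, but the fibers of a lattice parapolytope need not have this property.
If ``lattice'' refers only to the vertices of $P$, then the identity is false (Example \ref{e.counter}).
We first prove it for lattice fibers (Theorem \ref{t.main}).
We then compute the difference between its two sides for every lattice parapolytope (Theorem \ref{t.defect}).
This also justifies the example for $Sp_4$ in \cite{K}, which has non-lattice fibers.

Section \ref{s.construction} recalls the operators $D_i$.
Section \ref{s.characters} contains the proof and its application to Weyl characters.
Section \ref{s.permutations} deals with arbitrary permutations.
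Numbers of statements in \cite{F,K,LMS} refer to the arXiv versions.

\section{The construction}\label{s.construction}

\subsection{String spaces and fibers}
All notions in this section come from \cite{K}.
Fix a decomposition $\R^d=\R^{d_1}\oplus\ldots\oplus\R^{d_r}$.
Let $x^i_1,\ldots,x^i_{d_i}$ be the coordinates on the $i$-th summand, and let $\sigma_i(x)$ be their sum.
For every $i$, fix an integer linear combination $l_i$ of the functions $\sigma_k$ with $k\ne i$.
We call these data a {\em string space}.
(The restriction on $l_i$ is the standing assumption of \cite[Section 3]{K}.)

\begin{defin}
A convex polytope $P\subset\R^d$ is a {\em parapolytope} if, for every $i$, each nonempty {\em fiber} $P\cap(c+\R^{d_i})$ has the form
$$c+\Pi(\mu,\nu),\qquad \Pi(\mu,\nu)=[\mu_1,\nu_1]\times\ldots\times[\mu_{d_i},\nu_{d_i}]\subset\R^{d_i}.$$
Here $c$ runs through $\bigoplus_{k\ne i}\R^{d_k}$.
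For a given $i$, we say that $P$ has {\em lattice fibers} if $\mu$ and $\nu$ are integer vectors whenever $c$ is.
\end{defin}

\subsection{Divided difference operators}
For $h\in\R$, define the {\em signed segment}
$$\theta_h=\I_{[0,\infty)}-\I_{(h,\infty)},$$
where $\I_A$ is the characteristic function of a set $A$.
Thus $\theta_h=\I_{[0,h]}$ for $h\ge0$, and $\theta_h=-\I_{(h,0)}$ for $h<0$.

Fix $i$.
The operator $D_i$ is defined on a parapolytope $P$ if some coordinate $x^i_j$ is constant on $P$.
Take the smallest such $j$, and let $v$ be the corresponding basis vector of $\R^d$.
For a point $x$ in the fiber $c+\Pi(\mu,\nu)$, put
$$h(x)=l_i(x)-\sum_{k=1}^{d_i}(\mu_k+\nu_k).$$

\begin{defin}
The function $D_i(\I_P)$ vanishes outside $P+\R v$, and
\begin{equation}\label{e.def}
D_i(\I_P)(x+uv)=\theta_{h(x)}(u)\qquad (x\in P,\ u\in\R).
\end{equation}
If this is the characteristic function of a polytope, we call that polytope $D_i(P)$.
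\end{defin}

In the notation of \cite[Section 2.3]{K}, we have $h=\nu_j'-\nu_j$, and the two cases of the definition given there are $h\ge0$ and $h<0$.

\section{Characters and Demazure operators}\label{s.characters}

\subsection{The character identity}
Let $\a_1,\ldots,\a_r$ be the standard basis of $\Z^r$.
The {\em weight} of $x\in\Z^d$ is $p(x)=\sum_k\sigma_k(x)\a_k$.
Since $l_i$ factors through $p$, we also view it as a function on $\Z^r$.
The reflection $s_i$ replaces the $i$-th coordinate $y_i$ of $y\in\Z^r$ by $l_i(y)-y_i$ and keeps the others.
It acts on the group ring of $\Z^r$ by $s_ie^y=e^{s_iy}$.
Put $t_i=e^{\a_i}$.
The {\em Demazure operator}, and the {\em character} of a function $\varphi$ with bounded support, are
$$T_if=\frac{f-t_i\,s_if}{1-t_i},\qquad \chi(\varphi)=\sum_{x\in\Z^d}\varphi(x)e^{p(x)}.$$
We write $\chi(P)$ for $\chi(\I_P)$.

From now on, $P$ is a parapolytope on which $D_i$ is defined, the constant value of $x^i_j$ on $P$ is an integer, and $X=P\cap\Z^d$.
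The condition on $x^i_j$ holds for every {\em lattice} parapolytope, that is, one with vertices in $\Z^d$.
It ensures that the integer points of $P+\R v$ are exactly the points $x+uv$ with $x\in X$ and $u\in\Z$.

\begin{thm}\label{t.main}
If $P$ has lattice fibers, then $\chi(D_i(\I_P))=T_i\chi(P)$.
\end{thm}

\begin{proof}
On the integers, $\theta_h$ is a step up at $0$ plus a step down at $\lfloor h\rfloor+1$.
Hence, for every $h\in\R$,
\begin{equation}\label{e.telescope}
(1-t_i)\sum_{u\in\Z}\theta_h(u)\,t_i^u=1-t_i^{\lfloor h\rfloor+1}.
\end{equation}
Let $x^*$ be the point opposite to $x$ in its fiber.
The map $x\mapsto x^*$ permutes $X$.
Since $\sigma_i(x)+\sigma_i(x^*)=\sum_k(\mu_k+\nu_k)$, the definition of the integer $h(x)$ reads
\begin{equation}\label{e.end}
p(x)+h(x)\a_i=s_ip(x^*).
\end{equation}
By \eqref{e.def}, \eqref{e.telescope} and \eqref{e.end},
\[
(1-t_i)\chi(D_i(\I_P))=\sum_{x\in X}\left(e^{p(x)}-t_ie^{s_ip(x^*)}\right)=\chi(P)-t_i\,s_i\chi(P).\qedhere
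\]
\end{proof}

The proof does not use the minimality of $j$, and it is unchanged if $j$ is chosen separately in each fiber.

\subsection{Arbitrary lattice parapolytopes}
The assumption on fibers cannot be replaced by the assumption that $P$ has integer vertices.

\begin{example}\label{e.counter}
Take $\R^2\oplus\R$ with coordinates $(x,y;z)$, and let $l_1=z$, $l_2=x+y$.
This is the string space for $SL_3$ in \cite{K}.
The triangle $P$ with vertices $(0,0;0)$, $(0,0;2)$, $(1,0;2)$ is a lattice parapolytope.
Its fiber over $z$ is $[0,z/2]\times\{0\}$, so $h=z/2$.
Therefore $D_1(P)$ is the lattice pyramid given by $0\le x,y\le z/2$ and $z\le2$.
We find
\begin{align*}
\chi(P)&=1+t_2+t_2^2(1+t_1),\\
\chi(D_1(P))&=1+t_2+t_2^2(1+t_1)^2,\\
T_1\chi(P)&=1+t_2(1+t_1)+t_2^2(1+t_1)^2.
\end{align*}
The last two expressions differ by $t_1t_2$.
\end{example}

The proof of Theorem \ref{t.main} determines this discrepancy in general.
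For $x\in X$ in the fiber $c+\Pi(\mu,\nu)$, define the {\em defect}
$$\delta(x)=\sum_k\bigl(\lceil\mu_k\rceil+\lfloor\nu_k\rfloor\bigr)-\Bigl\lceil\sum_k(\mu_k+\nu_k)\Bigr\rceil.$$

\begin{thm}\label{t.defect}
With no integrality assumption on the fibers of $P$, we have
$$\chi(D_i(\I_P))=T_i\chi(P)+t_i\sum_{x\in X}\frac{1-t_i^{\delta(x)}}{1-t_i}\,e^{s_ip(x)}.$$
In particular, $\chi(D_i(\I_P))=T_i\chi(P)$ whenever the defect vanishes on $X$.
\end{thm}

\begin{proof}
Let $x^\circ$ be the point opposite to $x$ in $c+\Pi(\lceil\mu\rceil,\lfloor\nu\rfloor)$, the convex hull of the integer points of its fiber.
The map $x\mapsto x^\circ$ permutes $X$ and preserves $\delta$.
As $l_i(x)$ is an integer, we have
$$\lfloor h(x)\rfloor=l_i(x)-\sigma_i(x)-\sigma_i(x^\circ)+\delta(x),$$
that is, $p(x)+\lfloor h(x)\rfloor\a_i=s_ip(x^\circ)+\delta(x^\circ)\a_i$.
Now \eqref{e.def} and \eqref{e.telescope} give
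$$(1-t_i)\chi(D_i(\I_P))=\chi(P)-t_i\sum_{x\in X}t_i^{\delta(x)}e^{s_ip(x)}.$$
Subtract $\chi(P)-t_i\,s_i\chi(P)$ and divide by $1-t_i$.
\end{proof}

In Example \ref{e.counter}, the only nonzero defect is $\delta(0,0;1)=-1$, and it contributes $-t_1t_2$.

\subsection{Weyl characters}\label{ss.Weyl}
Let $G$ be a connected complex reductive group with simple roots $\a_1,\ldots,\a_r$.
Let $w_0=s_{i_1}\cdots s_{i_d}$ be a reduced decomposition of the longest element of its Weyl group.
Take for $d_i$ the number of occurrences of $s_i$, and put
$$l_i=-\sum_{k\ne i}\langle\a_k,\a_i^\vee\rangle\,\sigma_k.$$
The reflections $s_i$ defined above are then the simple reflections of the root lattice.
Let $\l$ be a dominant weight in the root lattice, and $V_\l$ the irreducible module with highest weight $\l$.
Choose $a_\l\in\Z^d$ with $p(a_\l)=w_0\l$.
As in \cite{K}, the link with representation theory is the Demazure character formula \cite{A}, in its lowest weight form:
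\begin{equation}\label{e.Demazure}
\chi(V_\l)=T_{i_1}\cdots T_{i_d}\,e^{w_0\l}.
\end{equation}

To compute $P_\l=D_{i_1}\cdots D_{i_d}(a_\l)$, one writes the function obtained at each step as an integer combination of characteristic functions of parapolytopes, and applies the next operator term by term.

\begin{cor}\label{c.Weyl}
If the parapolytopes used in this computation have zero defect (for instance, if they are lattice parapolytopes with lattice fibers), then $\chi(P_\l)=\chi(V_\l)$.
\end{cor}

\begin{proof}
The character of $a_\l$ is $e^{w_0\l}$.
By Theorem \ref{t.defect} and linearity, each step $D_i$ acts on the character as $T_i$.
Apply \eqref{e.Demazure}.
\end{proof}

\subsection{Examples}
\paragraph{$\bf SL_n$.}
In the construction of a Gelfand--Zetlin polytope in \cite[Section 3.2]{K}, all intermediate polytopes are its faces.
Each $\mu_k$ and each $\nu_k$ equals an entry in a neighboring row of the Gelfand--Zetlin table.
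These faces therefore have lattice fibers, and Theorem \ref{t.main} suffices.

\paragraph{$\bf Sp_4$.}
Take $w_0=s_2s_1s_2s_1$ and the space $\R^2\oplus\R^2$ with coordinates $(x,y;z,w)$, where $l_1=2(z+w)$ and $l_2=x+y$.
Assume that $m_i=\langle\l,\a_i^\vee\rangle>0$ for $i=1,2$.
Move the origin to $a_\l$, which adds $m_i$ to the formula for $h$.
The first two steps give the trapezoid $0\le x\le m_1$, $0\le z\le x+m_2$ in the plane $y=w=0$.
Its fibers for $D_1$ are $\max(0,z-m_2)\le x\le m_1$, so the third step has $h=\min(2z,z+m_2)$.
These three steps involve only lattice fibers.
The fibers for the last step are
$$\max(y/2,\,y-m_2)\le z\le x+m_2,\qquad w=0.$$
Over $(x,y)=(0,1)$ the lower bound is $1/2$, so an argument for integer parallelepipeds does not apply.
However, over an integer point only $\mu_1$ can fail to be an integer.
Hence the defect vanishes, and Corollary \ref{c.Weyl} applies.

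\section{Permutations and twisted cubes}\label{s.permutations}
For some reduced decompositions, the operators $D_i$ lead out of the class of parapolytopes, as Fujita showed in \cite[Example 2.4]{F}.
Our computation does not depend on the shape of the fibers, so on integer points the construction can always be continued.

Let $\varphi:\Z^d\to\Z$ be a function with finite support $S$, and let $v$ be a standard basis vector of $\R^{d_i}$.
Call a permutation $\pi$ of $S$ {\em admissible} if $\varphi(\pi x)=\varphi(x)$ and $\pi x-x\in\R^{d_i}$ for all $x\in S$.
The identity is always admissible.

\begin{defin}
For an admissible $\pi$, put $h_\pi(x)=l_i(x)-\sigma_i(x)-\sigma_i(\pi x)$ and
$$D_i^\pi\varphi=\sum_{x\in S}\sum_{u\in\Z}\varphi(x)\,\theta_{h_\pi(x)}(u)\,\I_{\{x+uv\}}.$$
\end{defin}

\begin{prop}\label{p.perm}
We have $\chi(D_i^\pi\varphi)=T_i\chi(\varphi)$.
Consequently, in the setting of Section \ref{ss.Weyl},
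$$\chi\bigl(D_{i_1}^{\pi_1}\cdots D_{i_d}^{\pi_d}\,\I_{\{a_\l\}}\bigr)=\chi(V_\l)$$
for every reduced decomposition of $w_0$ and all successive choices of basis vectors and admissible permutations.
\end{prop}

\begin{proof}
Since $p(x)+h_\pi(x)\a_i=s_ip(\pi x)$, formula \eqref{e.telescope} gives
$$(1-t_i)\chi(D_i^\pi\varphi)=\sum_{x\in S}\varphi(x)\left(e^{p(x)}-t_ie^{s_ip(\pi x)}\right)=\chi(\varphi)-t_i\,s_i\chi(\varphi).$$
The second claim follows from \eqref{e.Demazure}.
\end{proof}

\begin{example}
Let $\varphi=\I_X$ and $\pi x=x^\circ$, with $P$ and $v$ as in Theorem \ref{t.defect}.
Then $h_\pi=\lfloor h\rfloor-\delta$.
If the defect vanishes, $D_i^\pi\varphi$ is the restriction of $D_i(\I_P)$ to $\Z^d$.
In general, it is obtained by shrinking each fiber to the convex hull of its integer points before expanding it along $v$.
With this amendment to $D_i$, the identity of \cite[Theorem 3.2]{K} holds for every lattice parapolytope on which $D_i$ is defined.
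In Example \ref{e.counter}, the amendment supplies the missing point $(0,1;1)$.
\end{example}

\begin{example}
Take the identity permutation at every step, and use the $k$-th basis vector of $\R^{d_i}$ the $k$-th time that an operator with index $i$ is applied.
Then $h_\pi=l_i-2\sigma_i$.
On integer points, these are the operators $\tilde D^{(i)}_k$ of \cite[Section 4.3]{K}, which are shown there to produce the twisted cubes of \cite{GK}.
Thus the constructions of a Gelfand--Zetlin polytope and of the corresponding twisted cube differ only in how the ends of segments are paired at each step, and the character does not depend on the pairing.
\end{example}

\end{document}
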